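\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithmic}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Metric clustering: Query complexity vs.\ approximation ratio
for all $k$ and all symmetric norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider choosing $k$ centers in an $n$-point metric space by
deterministic distance queries. For every constant $\epsilon\in(0,1)$ and
every $k=\tO(n^\epsilon)$, we show that the infimum of the approximation
ratios attainable with $\tO(n^{1+\epsilon})$ queries is
$2\lceil1/\epsilon\rceil$ for $k$-median and $4\lceil1/\epsilon\rceil^2$ for
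$k$-means. The upper bound is universal: one run of the algorithm gives a
ratio arbitrarily close to $2\lceil1/\epsilon\rceil$ for every monotone
symmetric norm of the distances to the centers, under every constraint on the
clusters. Only queries are counted.
\end{abstract}

\section{Introduction}

In {\sc metric $k$-median}, one chooses $k$ centers among the $n$ points of a
metric space so as to minimize the sum of the distances from the points to
their nearest centers. In {\sc metric $k$-means}, the distances are squared.
Randomized algorithms find a $(1+\eta)$-approximate $1$-median with
$O(n/\eta^2)$ distance queries~\cite{Ind99} and an $O(1)$-approximate
$k$-median with $\tO(nk)$ queries~\cite{MP04}. Any constant ratio requires
$\Omega(nk)$ queries~\cite{GMMMO03,MP04}.

Deterministic algorithms are well understood for $k=1$. For each constant
integer $h\ge2$, the ratio $2h$ is attainable with $O(n^{1+1/h})$
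queries~\cite{Wu14,Cha15}, and Chang~\cite{Cha18} proves that
$o(n^{1+1/(h-1)})$ queries give no smaller constant. The same tradeoff holds
for estimating the average distance~\cite{BGS07,EMN25}.
For general $k$ and $\tO(nk)$ time, Guha et al.~\cite{GMMMO03} obtain a
polylogarithmic ratio, which Costa and Farokhnejad~\cite{CF25} improve to
$O(\log(n/k))$. The latter authors also prove that $\tO(nk)$ queries force a
ratio of $\Omega(\log n/(\log k+\log\log n))$, and they ask for the best
ratio in $\tO(nk)$ time. For $k=\sqrt n$, these results place the answer
between a constant and $O(\log n)$, even if only queries are counted. Both
algorithms merge solutions along a hierarchy. In the hierarchy
of~\cite{CF25}, a level with branching factor $t$ would cost about $nkt$
queries.

This paper replaces $nkt$ by $\tO(n(k+t))$ and determines the ratio exactly.
For all constants $\epsilon\in(0,1)$ and all $k=\tO(n^\epsilon)$,
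\begin{equation}\label{eq:main}
\inf\left\{c\ge1\;\middle|\;
\begin{array}{l}
\text{{\sc metric $k$-median} has a deterministic}\\
\text{$\tO(n^{1+\epsilon})$-query $c$-approximation algorithm}
\end{array}\right\}
=2\left\lceil\frac1\epsilon\right\rceil .
\end{equation}
So the ratio for one center persists throughout the range of $k$ allowed by
the $\Omega(nk)$ bound. For example, it is $4$ when $k=\sqrt n$ and the budget
is $\tO(nk)$. Our upper bound also matches the lower bound of~\cite{CF25} for
every $k$, which answers their question for query complexity.

Equation~(\ref{eq:main}) is a special case of a more general result
(Theorem~\ref{thm:upper}). Our queries depend neither on the objective nor on
the constraints. After making them, we can approximate within
$2\lceil1/\epsilon\rceil(1+\eta)$ any monotone symmetric norm of the
distances to the centers, as studied in~\cite{CS19}, under any constraint on
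the partition into clusters, as studied in~\cite{DX15}. This includes ordered
$k$-median, capacitated clustering and fair clustering. At an extra cost
polylogarithmic in the aspect ratio, we can also allow outliers, discarding
at most $1+\eta$ times as many as the optimum. Finally, we find the exact
ratio when $\tO(n^\beta)$ centers may be opened: it is
$2\lceil(1-\beta)/\epsilon\rceil$.

Our algorithms may compute for an exponential time between queries. We do not
obtain these ratios with comparable running times.

The proof has the following steps:
\begin{enumerate}[(i)]
\item\label{it:grow} Join two points if their distance is below a threshold.
With $\tO(n(k+t))$ queries, enlarge the known part of the ball around a vertex
by a factor of about $t$, at the price of one more step. Do so for all
vertices outside a set that has no large clique.
\item\label{it:cover} Repeat this $j$ times and hit the resulting balls. This
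replaces random sampling, with distances stretched by a factor of $j$.
\item\label{it:norm} Combine the thresholds to get one set of centers that is
good for all norms.
\item\label{it:adv} Show by an adversary that the factor $j$ is necessary.
\item\label{it:all} Reduce the number of centers to $k$ and compare the
bounds.
\end{enumerate}

The main new step is~(\ref{it:grow}). It applies the halving principle of
online learning~\cite{Lit88} to the family of large sets that might still be
cliques. Each query is chosen so that an edge enlarges two balls and a
non-edge eliminates many of these sets. The repeated removal of covered
points in~(\ref{it:cover}) follows the successive sampling of Mettu and
Plaxton~\cite{MP04}. The adversary in~(\ref{it:adv}) is a variant of
Chang's~\cite{Cha18}; we give it in full because we need it for outputs of
many points.

Sec.~\ref{sec:def} fixes the notation.
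Secs.~\ref{sec:grow}--\ref{sec:all} carry out
steps~(\ref{it:grow})--(\ref{it:all}), in that order.

\section{Definitions}\label{sec:def}

Write $[n]=\{1,2,\ldots,n\}$. The input is a metric space $([n],d)$, and a
query $\{u,v\}$ returns $d(u,v)$. Algorithms are deterministic and adaptive,
and computation is free. Put $d(v,S)=\min_{s\in S}d(v,s)$. The notation
$\tO(\cdot)$ hides factors polynomial in $\log n$. For a graph $G$, let $d_G$,
$\deg_G$ and $N_G$ denote shortest-path distance, degree and neighborhood. An
adjacency query to $G$ tells whether a given pair is an edge.

Let $1\le k<n$. A \emph{$k$-clustering} is a pair $(\pi,c)$ of an assignment
$\pi\colon[n]\to[k]$ and centers $c=(c_1,\ldots,c_k)\in[n]^k$, which need not
be distinct. Its \emph{distance vector} is
$x(\pi,c)=(d(v,c_{\pi(v)}))_{v\in[n]}$. A \emph{constraint} is any nonempty
family $\mathcal F$ of assignments.

A norm $f$ on $\mathbb R^n$ is \emph{monotone symmetric} if it is invariant
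under permutations of the coordinates and $f(x)\le f(y)$ whenever
$|x_v|\le|y_v|$ for all $v$. For $O\subseteq[n]$, let $x^O$ be $x$ with the
coordinates in $O$ set to zero. The cost of $x$ with $\ell\ge0$ outliers is
$$f_\ell(x)=\min_{|O|\le\ell}f(x^O).$$
Thus $f_0=f$. For $z\ge1$, {\sc metric $(k,z)$-clustering} is the problem of
minimizing $\sum_v d(v,C)^z$ over all $C\subseteq[n]$ with $1\le|C|\le k$. The
cases $z=1$ and $z=2$ are {\sc metric $k$-median} and {\sc metric $k$-means}.

\begin{fact}[\cite{Gon85}]\label{fact:gonzalez}
With at most $nk$ queries one can find $A\subseteq[n]$ with $|A|\le k$ such
that $\max_v d(v,A)\le2\max_v d(v,C)$ for all $C\subseteq[n]$ with
$1\le|C|\le k$.
\end{fact}

\begin{fact}[\cite{Fan51}]\label{fact:fan}
Let $x,y\in[0,\infty)^n$. Suppose that, for each $i\in[n]$, the sum of the $i$
largest coordinates of $y$ is at most that of $x$. Then $f(y)\le f(x)$ for
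every monotone symmetric norm $f$.
\end{fact}

The next fact is the usual bound for the greedy hitting set.

\begin{fact}\label{fact:hitting}
Given at most $m$ subsets of an $m$-element set, each of size at least $a>0$,
some set of size at most $1+(m/a)\ln m$ intersects all of them.
\end{fact}

\section{Query complexity vs.\ approximation ratio for $k$ centers}

\subsection{Enlarging the known balls}\label{sec:grow}

In this subsection, $G$ is an unknown graph on a set $U$ of $m$ vertices,
accessed by adjacency queries. An \emph{$(a,\alpha)$-system} consists of a set
$L\subseteq U$ and sets $R(v)\subseteq U$, one for each $v\in L$, such that
\begin{itemize}
\item $(1-\alpha)a\le|R(v)|\le a$ for all $v\in L$, and
\item each vertex of $U$ lies in $R(v)$ for at most $a$ vertices $v\in L$.
\end{itemize}
Later, $R(v)$ will be the known part of a ball around $v$.

Fix a known $(a,\alpha)$-system $(L,R)$, where $a\ge1$, a real $\theta>0$ and
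integers $\Delta\ge1$ and $2\le w\le m$ satisfying
\begin{equation}\label{eq:params}
\alpha+\theta<1
\qquad\text{and}\qquad
a\Delta\le\frac{\theta(w-1)}{4}.
\end{equation}
Algorithm {\sf Grow} in Fig.~\ref{fig:grow} builds a subgraph $H$ of $G$ on
$L$. At any moment of its execution, define
\begin{align*}
W(u)&=\bigcup_{v\in N_H(u)}R(v)\qquad\text{for }u\in L,\\
Y&=\{u\in L\mid\deg_H(u)<\Delta\},\\
\mathcal X&=\{X\subseteq Y\mid |X|=w\text{ and no pair in $X$ has been
reported to be a non-edge}\}.
\end{align*}
Call a pair of distinct vertices $u,v\in Y$ \emph{eligible} if
$$|R(v)\cap W(u)|\le\theta a\qquad\text{and}\qquad|R(u)\cap W(v)|\le\theta a.$$
No edge of $H$ is eligible, because $v\in N_H(u)$ implies
$|R(v)\cap W(u)|=|R(v)|\ge(1-\alpha)a>\theta a$. Edges are added only within
$Y$, so all degrees in $H$ are at most $\Delta$. Both $Y$ and $\mathcal X$
can only shrink.

\begin{figure}[ht]
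\begin{algorithmic}[1]
\STATE $H\leftarrow$ the graph on $L$ with no edges;
\WHILE{$\mathcal X\neq\emptyset$}
  \STATE Query an eligible pair contained in the largest number of members of
  $\mathcal X$;
  \STATE If it is an edge of $G$, add it to $H$;
\ENDWHILE
\STATE Output $L'=L\setminus Y$ and $R'(u)=W(u)$ for all $u\in L'$;
\end{algorithmic}
\caption{Algorithm {\sf Grow}}\label{fig:grow}
\end{figure}

\begin{lemma}\label{lem:pair}
Whenever $\mathcal X\ne\emptyset$, some eligible pair is contained in at least
$w^2|\mathcal X|/(4m^2)$ members of $\mathcal X$.
\end{lemma}
\begin{proof}
Fix $u\in L$. We have $|W(u)|\le a\Delta$, and each vertex of $W(u)$ lies in
at most $a$ of the sets $R(v)$. Hence
$$\sum_{v\in L}|R(v)\cap W(u)|\le a^2\Delta .$$
By~(\ref{eq:params}), at most $a\Delta/\theta\le(w-1)/4$ vertices $v$ satisfy
$|R(v)\cap W(u)|>\theta a$. So each $X\in\mathcal X$ contains at most
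$w(w-1)/4$ ineligible pairs, and therefore at least $w(w-1)/4\ge w^2/8$
eligible ones. There are at most $m^2/2$ eligible pairs in all. Averaging over
them proves the lemma.
\end{proof}

\begin{lemma}\label{lem:queries}
{\sf Grow} halts after at most
$m\Delta/2+1+(4m^2/w)\ln(em/w)$ queries.
\end{lemma}
\begin{proof}
Each positive answer adds a new edge to $H$, so there are at most $m\Delta/2$
positive answers. By Lemma~\ref{lem:pair}, each negative answer multiplies
$|\mathcal X|$ by at most $\exp(-w^2/(4m^2))$. Initially,
$|\mathcal X|\le\binom mw\le(em/w)^w$. If there is an $i$th negative answer,
then $|\mathcal X|\ge1$ just before it. This gives
$(i-1)w^2/(4m^2)\le w\ln(em/w)$.
\end{proof}

\begin{lemma}\label{lem:grow}
The output $(L',R')$ is an $(a\Delta,\alpha+\theta)$-system. Each $R'(u)$ is a
union of sets $R(v)$ with $v\in N_G(u)$. Moreover, $L\setminus L'$ contains no
clique of $G$ with $w$ vertices.
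\end{lemma}
\begin{proof}
When an eligible pair $\{u,v\}$ enters $H$, each of $W(u)$ and $W(v)$ gains at
least $(1-\alpha-\theta)a$ and at most $a$ vertices. Every $u\in L'$ has degree
exactly $\Delta$, which gives the required bounds on $|R'(u)|$. A vertex of
$U$ lies in $R(v)$ for at most $a$ vertices $v$, each with at most $\Delta$
neighbors in $H$. So it lies in $R'(u)$ for at most $a\Delta$ vertices $u$.

The second claim holds because $H$ is a subgraph of $G$. Finally, a clique
with $w$ vertices in $L\setminus L'=Y$ would belong to $\mathcal X$, which is
empty at the end.
\end{proof}

\subsection{Covering the large cliques}\label{sec:cover}

A random set of $\tO(K)$ vertices is likely to dominate all vertices that lie
in a clique of size more than $n/K$. The following theorem is our
deterministic substitute.

\begin{theorem}\label{thm:cover}
Let $n\ge2$ and $j,t,K\in\mathbb Z^+$, and let $G$ be an unknown graph on
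$[n]$. With $O(jn(t+jK\log(2jK)))$ adjacency queries, one can find
$S,U\subseteq[n]$ such that
\begin{enumerate}[(a)]
\item $|S|=O\bigl((n/t^j)\log n+j^2K\log^2n\bigr)$,
\item $d_G(v,S)\le j$ for all $v\notin U$, and
\item every clique of $G$ contained in $U$ has at most $|U|/K$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Start with $S=\emptyset$ and $U=[n]$, and proceed in phases that preserve~(b).
Let $m=|U|$ at the start of a phase. If $m<16j^2K$, add $U$ to $S$, set
$U=\emptyset$ and stop. Otherwise put
$$w=\left\lfloor\frac{m}{2jK}\right\rfloor+1,\qquad
\theta=\frac1{2j},\qquad b=\frac{\theta(w-1)}4 .$$
Then $2\le w\le m$, $m/w\le2jK$ and $b\ge\max\{1,m/(32j^2K)\}$.

Let $L_0=U$, $R_0(v)=\{v\}$ and $a_0=1$. This is a $(1,0)$-system. For
$i=1,\ldots,j$, put
$$\Delta_i=\min\{t,\lfloor b/a_{i-1}\rfloor\},\qquad a_i=a_{i-1}\Delta_i,$$
and run {\sf Grow} on the subgraph induced by $U$, with the system
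$(L_{i-1},R_{i-1})$ and $\Delta=\Delta_i$. Call the output $(L_i,R_i)$. By
induction, $\Delta_i\ge1$ and $a_i\le b$. As $i\theta\le1/2$,
condition~(\ref{eq:params}) holds in every call. By Lemma~\ref{lem:grow},
$(L_i,R_i)$ is an $(a_i,i\theta)$-system, and every vertex of $R_i(v)$ is
within distance $i$ of $v$ in $G$.

If all $\Delta_i$ equal $t$, then $a_j=t^j$. Otherwise, some $\Delta_i$ equals
$\lfloor b/a_{i-1}\rfloor$, and $a_j\ge a_i\ge b/2$. Each set $R_j(v)$ has at
least $a_j/2$ elements. So Fact~\ref{fact:hitting} gives a set of size at most
$$1+\frac{2m}{a_j}\ln m\le1+\left(\frac{2m}{t^j}+128j^2K\right)\ln m$$
that intersects $R_j(v)$ for every $v\in L_j$. Add it to $S$, and replace $U$
by $U\setminus L_j$. This preserves~(b).

The new $U$ is the union of the $j$ sets $L_{i-1}\setminus L_i$. By
Lemma~\ref{lem:grow}, a clique in it has at most $j(w-1)\le m/(2K)$ vertices.
If $|U|\ge m/2$, then (c) holds and we stop. Otherwise we start another phase.

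There are $O(\log n)$ phases, and their values of $m$ sum to at most $2n$. This
proves~(a). By Lemma~\ref{lem:queries}, a phase makes
$O(jm(t+jK\log(2jK)))$ queries, which proves the query bound.
\end{proof}

\subsection{One set of centers for all norms}\label{sec:norm}

We return to the metric space $([n],d)$. The first lemma turns a comparison of
two vectors at every threshold into a comparison under every norm.

\begin{lemma}\label{lem:tails}
Let $x,u\in[0,\infty)^n$ and $\gamma\in(0,1)$. Suppose that, for all
$\rho\ge0$,
\begin{equation}\label{eq:tails}
|\{v\mid x_v\le\rho<u_v\}|\le\frac\gamma2\,|\{v\mid x_v>\rho\}|.
\end{equation}
Then every $O\subseteq[n]$ has a superset $O'$ with $|O'|\le(1+\gamma)|O|$ such
that $f(u^{O'})\le(1+\gamma)f(x^O)$ for all monotone symmetric norms $f$.
\end{lemma}
\begin{proof}
Form $O'$ by adding to $O$ the $\lfloor\gamma|O|\rfloor$ points outside $O$
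with the largest values of $u$, or all points outside $O$ if there are fewer.
Fix $\rho\ge0$. Let $N(\rho)=|\{v\notin O\mid x_v>\rho\}|$, and let $E$ be the
left-hand side of~(\ref{eq:tails}). Then
$E\le(\gamma/2)(|O|+N(\rho))$. As $E$ is an integer, either
$E\le\lfloor\gamma|O|\rfloor$ or $E\le\gamma N(\rho)$. At most $N(\rho)+E$
points outside $O$ have $u_v>\rho$. So in both cases
$$|\{v\notin O'\mid u_v>\rho\}|\le(1+\gamma)N(\rho).$$
The sum of the $i$ largest coordinates of a nonnegative vector $p$ equals
$$\int_0^\infty\min\bigl\{i,\,|\{v\mid p_v>\rho\}|\bigr\}\,\mathrm d\rho .$$
Hence Fact~\ref{fact:fan} applies to $u^{O'}$ and $(1+\gamma)x^O$.
\end{proof}

From here on, the exponents written as $O(1)$ are absolute constants.

\begin{lemma}\label{lem:centers}
Let $j,t\in\mathbb Z^+$ with $j\le\log_2n$, and let $\eta\in(0,1)$. With
$n(k+t)P$ queries, one can find $S\subseteq[n]$ with $|S|\le(k+n/t^j)P$ for
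which $y=(d(v,S))_{v\in[n]}$ has the following properties.
\begin{enumerate}[(a)]
\item With $P=(\eta^{-1}\log n)^{O(1)}$: for the distance vector $x$ of every
$k$-clustering and for every monotone symmetric norm $f$,
$$f(y)\le2j(1+\eta)f(x).$$
\item With $P=(\eta^{-1}\log(n\Phi))^{O(1)}$, if all nonzero distances lie in
$[1,\Phi]$: for every such $x$ and every $O\subseteq[n]$, there is
$O'\supseteq O$ with $|O'|\le(1+\eta)|O|$ such that, for every such $f$,
$$f(y^{O'})\le2j(1+\eta)f(x^O).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=\eta/5$ and $K=k+\lceil2k/\gamma\rceil$. Find $A$ as in
Fact~\ref{fact:gonzalez}, and compute $r^*=\max_vd(v,A)$, which is positive
because $k<n$. Take $r_0=\gamma r^*/(2n)$ for~(a) and $r_0=\gamma/(4jn)$
for~(b). Let $\mathcal R$ consist of the radii $r_0(1+\gamma)^i$,
$i=0,1,\ldots$, up to the first one that is at least $r^*$.

For $r\in\mathcal R$, let $G_r$ join two distinct points if their distance is
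at most $2r$. Apply Theorem~\ref{thm:cover} to $G_r$ to get $S_r$ and $U_r$,
and output
$$S=A\cup\bigcup_{r\in\mathcal R}S_r .$$
There are $O(\eta^{-1}\log(n/\eta))$ radii in~(a) and
$O(\eta^{-1}\log(n\Phi/\eta))$ in~(b). The bounds on $|S|$ and on the number of
queries follow.

Fix a $k$-clustering with distance vector $x$ and set of centers $C$. Define
$$u_v=\max\left\{0,\ \frac{y_v}{2j(1+\gamma)}-r_0\right\}.$$
We verify~(\ref{eq:tails}). Let $\rho\ge0$. If $\rho+r_0\ge r^*$, then no $v$
has $u_v>\rho$, because $y_v\le r^*$. Otherwise choose $r\in\mathcal R$ with
$\rho+r_0\le r\le(1+\gamma)(\rho+r_0)$, and let $B=\{v\mid d(v,C)\le r\}$.
A point $v$ with $x_v\le\rho<u_v$ has $d(v,C)\le r$ and $y_v>2jr$. By
Theorem~\ref{thm:cover}(b) and the triangle inequality, it lies in $U_r\cap B$.
The set $B$ is a union of at most $k$ cliques of $G_r$, so
Theorem~\ref{thm:cover}(c) gives $|U_r\cap B|\le k|U_r|/K$. Therefore,
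$$|U_r\cap B|\le\frac{k}{K-k}\,|U_r\setminus B|
\le\frac\gamma2\,|\{v\mid x_v>\rho\}|,$$
where the last step uses $x_v\ge d(v,C)>r\ge\rho$ for $v\notin B$. This
proves~(\ref{eq:tails}).

Take $O=\emptyset$ for~(a), and let $O'$ be given by Lemma~\ref{lem:tails}; in
case~(a) it is empty too. Let $e_1=(1,0,\ldots,0)$. The all-ones vector has
norm at most $nf(e_1)$, so
\begin{equation}\label{eq:additive}
f(y^{O'})\le2j(1+\gamma)\bigl((1+\gamma)f(x^O)+nr_0f(e_1)\bigr).
\end{equation}
We have $nr_0\le\gamma\|x^O\|_\infty$ in case~(a), by
Fact~\ref{fact:gonzalez}. The same holds in case~(b) if $x^O\neq0$. Since
$\|x^O\|_\infty f(e_1)\le f(x^O)$ and $(1+\gamma)(1+2\gamma)\le1+\eta$,
inequality~(\ref{eq:additive}) then gives the claim. If $x^O=0$ in case~(b),
then $u^{O'}=0$ by Lemma~\ref{lem:tails}. So every $v\notin O'$ has
$y_v\le2j(1+\gamma)r_0<1$, which forces $y_v=0$.
\end{proof}

\subsection{An adversary against outputs of many points}\label{sec:adv}

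The construction below uses two devices of Chang~\cite{Cha18}. Vertices of high
degree lose their unused edges, and a small reserved set hides the good center.

\begin{lemma}\label{lem:adv}
Let $j\ge2$, $s\ge1$ and $q\ge n$ be integers, $\delta\in(0,1/4)$ and
$D=\lceil4jq/(\delta n)\rceil$. Assume
\begin{equation}\label{eq:small}
4s(D+1)^{j-1}\le\delta n .
\end{equation}
Consider an algorithm that makes at most $q$ queries and outputs a nonempty set
of at most $s$ points. There is a metric $d$ on $[n]$, with all distances at
most $j$, such that
\begin{enumerate}[(a)]
\item the output $T$ on $d$ has $d(v,T)=j$ for all but at most $2\delta n$
points $v$, and
\item some point $p$ has $d(v,p)\le1/2$ for all but at most $3\delta n$ points
$v$.
\end{enumerate}
Consequently, for every $z\ge1$,
\begin{equation}\label{eq:ratio}
\frac{\sum_vd(v,T)^z}{\sum_vd(v,p)^z}\ge(2j)^z\cdot
\frac{1-2\delta}{1+3\delta(2j)^z}.
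\end{equation}
\end{lemma}
\begin{proof}
We may assume that the queries are distinct pairs of distinct points. Reserve a
set $Z$ of $\lceil\delta n\rceil$ points, and let $V=[n]\setminus Z$.

\emph{The answers.} Keep a graph $H$ on $V$, initially without edges. A vertex
of $V$ is \emph{open} if its degree in $H$ is less than $D$. Let $G$ be $H$
together with all edges between open vertices. Answer a query $\{u,v\}$ as
follows.
\begin{itemize}
\item If $u,v\in V$, answer $\min\{j,d_G(u,v)\}$. If $d_G(u,v)\le j$, also add
a shortest $u$-$v$ path of $G$ to $H$.
\item Otherwise, answer $j-1/2$ if some point of $\{u,v\}\cap Z$ has appeared
in fewer than $D$ earlier queries, and answer $j$ if not.
\end{itemize}
The graph $H$ only gains edges, and $G$ only loses them. A query adds at most
two edges of $H$ at any vertex, and adds them only at open vertices. So degrees
in $H$ are at most $D+1$, and a ball of radius $i$ in $H$ has at most
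$2(D+1)^i$ vertices. From now on, $H$, $G$ and openness refer to the end of the
execution, and $T$ is the output. As $H$ has at most $jq$ edges, at most
$2jq/D\le\delta n/2$ vertices of $V$ are not open.

\emph{The metric.} At most $2q/D\le\delta n/4$ points appear in more than $D$
queries, and $|T|\le\delta n/4$. So some $p\in Z\setminus T$ appears in at most
$D$ queries. Let $N$ be the set of points queried with $p$. Let $X$ be the set
of open vertices at distance at least $j-1$ in $H$ from every vertex of
$(N\cup T)\cap V$. By~(\ref{eq:small}) and $s+D\le s(D+1)$,
\begin{equation}\label{eq:X}
n-|X|\le\lceil\delta n\rceil+\frac{\delta n}2+2(s+D)(D+1)^{j-2}\le3\delta n .
\end{equation}
Let $\Gamma$ be the weighted graph on $[n]$ with the edges of $H$, of weight
$1$, and an edge of weight $1/2$ from $p$ to each vertex of $X$. For $u\ne v$,
let $\kappa(u,v)=j-1/2$ if the pair was queried and received that answer, and
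let $\kappa(u,v)=j$ otherwise. Define $d(v,v)=0$ and
$$d(u,v)=\min\{d_\Gamma(u,v),\kappa(u,v)\}\qquad\text{for }u\ne v.$$
This function is symmetric, and its values on distinct points lie in
$[1/2,j]$. Take distinct $u,v,v'$. If $d(u,v)$ or $d(v,v')$ equals the
corresponding value of $\kappa$, then $d(u,v)+d(v,v')\ge j\ge d(u,v')$.
Otherwise, $d(u,v)+d(v,v')\ge d_\Gamma(u,v')\ge d(u,v')$. So $d$ is a metric.

\emph{Consistency.} Any two vertices of $X$ are adjacent in $G$. Hence a
passage through $p$ can be replaced by one edge of $G$, and
$d_G\le d_\Gamma\le d_H$ on $V$. Consider a query $\{u,v\}\subseteq V$, and let
$\lambda$ be the distance of $u$ and $v$ in $G$ at the time of the query. Then
$d_\Gamma(u,v)\ge\lambda$. If $\lambda\le j$, the path added to $H$ gives
equality. Thus $d(u,v)=\min\{j,\lambda\}$, as answered.

A query that meets $Z$ was answered by $\kappa(u,v)$. The points of
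$Z\setminus\{p\}$ are isolated in $\Gamma$, so only the queries $\{p,v\}$ with
$v\in N\cap V$ remain to be checked. They were answered by $j-1/2$, and
$d_\Gamma(p,v)=1/2+d_H(v,X)\ge j-1/2$. So all answers agree with $d$, and the
algorithm outputs $T$ on $d$.

\emph{The costs.} Inequality~(\ref{eq:X}) proves~(b). For~(a), exclude the
points of $Z$, the vertices within distance $j-1$ of $T\cap V$ in $H$, and the
first $D$ query partners of each point of $T\cap Z$. By~(\ref{eq:small}), the
number of excluded points is at most
$$\lceil\delta n\rceil+2s(D+1)^{j-1}+sD\le2\delta n .$$
Let $v$ be any other point, and let $u\in T$. Then $\kappa(u,v)=j$. If
$u\in Z$, then $u$ is isolated in $\Gamma$. If $u\in V$, then a $u$-$v$ path in
$\Gamma$ that avoids $p$ has length at least $j$. One that passes through $p$
has length at least $d_H(u,X)+1\ge j$. In all cases, $d(u,v)=j$.

Finally, the numerator in~(\ref{eq:ratio}) is at least $(1-2\delta)nj^z$, and
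the denominator is at most $n(2^{-z}+3\delta j^z)$.
\end{proof}

\begin{lemma}\label{lem:pad}
Suppose that the hypotheses of Lemma~\ref{lem:adv} hold with $s=1$ and with
$n-k+1$ in place of $n$. Then every $q$-query algorithm for {\sc metric
$(k,z)$-clustering} on $n$ points has an approximation ratio at least the
right-hand side of~(\ref{eq:ratio}).
\end{lemma}
\begin{proof}
To $n-k+1$ ordinary points, add $k-1$ extra points, each at distance
$\Lambda=2j^2n$ from all other points. Run the adversary on the ordinary
points. If the output consists of all extra points and one ordinary point, take
that point as $T$, and compare with the solution that uses $p$ instead.
Otherwise, take any ordinary point as $T$ to complete the metric. The output
then costs at least $\Lambda^z$, whereas the optimum is at most $nj^z$.
\end{proof}

\subsection{Combining the bounds}\label{sec:all}

Here is the general upper bound. Its last step is the standard projection of
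centers onto a candidate set; see, e.g.,~\cite{CF25}.

\begin{theorem}\label{thm:upper}
Let $1\le k<n$, let $h$ be an integer with $2\le h\le1+\log_2n$, and let
$\eta\in(0,1)$. There is a deterministic algorithm that makes
$$n\left(k+n^{1/h}\right)\left(\eta^{-1}\log n\right)^{O(1)}$$
queries, after which it can do the following with no further queries. Given
any constraint $\mathcal F$ and any monotone symmetric norm $f$, it outputs a
$k$-clustering $(\hat\pi,\hat c)$ with $\hat\pi\in\mathcal F$ and
$$f(x(\hat\pi,\hat c))\le2h(1+\eta)
\min_{\pi\in\mathcal F,\ c\in[n]^k}f(x(\pi,c)).$$
If all nonzero distances lie in $[1,\Phi]$ and $\log n$ is replaced by
$\log(n\Phi)$ in the query bound, then, given also any $\ell\ge0$, it can
guarantee
$$f_{(1+\eta)\ell}(x(\hat\pi,\hat c))\le2h(1+\eta)
\min_{\pi\in\mathcal F,\ c\in[n]^k}f_\ell(x(\pi,c)).$$
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:centers} with $j=h-1$ and $t=\lceil n^{1/h}\rceil$. Then
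$|S|\le(k+n^{1/h})P$, so the budget allows us to query all distances between
$[n]$ and $S$. Put $\ell=0$ for the first claim. Output a minimizer of
$f_{(1+\eta)\ell}(x(\pi,c))$ over $\pi\in\mathcal F$ and $c\in S^k$; all
distances needed for this are known.

Let $(\pi,c)$ be optimal, with distance vector $x$, and choose $O$ with
$|O|\le\ell$ and $f_\ell(x)=f(x^O)$. Let $c'_i$ be a point of $S$ nearest to
$c_i$, and put $x'=x(\pi,c')$. For every $v$,
$$x'_v\le x_v+d(c_{\pi(v)},S)\le2x_v+d(v,S).$$
Take $y$ and $O'$ from Lemma~\ref{lem:centers}, with $O'=\emptyset$ if
$\ell=0$. Then
$$f_{(1+\eta)\ell}(x')\le2f(x^{O'})+f(y^{O'})
\le\bigl(2+2(h-1)(1+\eta)\bigr)f(x^O)\le2h(1+\eta)f_\ell(x).$$
The output is at least as good as $(\pi,c')$.
\end{proof}

The factor $2h$ cannot be lowered, even without constraints or outliers.

\begin{theorem}\label{thm:exact}
Let $\epsilon\in(0,1)$ and $z\ge1$ be constants, and let
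$k=k(n)=\tO(n^\epsilon)$. The infimum of the approximation ratios of
deterministic $\tO(n^{1+\epsilon})$-query algorithms for {\sc metric
$(k,z)$-clustering} is
$$\left(2\left\lceil\frac1\epsilon\right\rceil\right)^z .$$
\end{theorem}
\begin{proof}
Let $h=\lceil1/\epsilon\rceil\ge2$. As $1/h\le\epsilon$,
Theorem~\ref{thm:upper} with the $\ell_z$ norm and no constraint gives the
ratio $(2h(1+\eta))^z$ for every constant $\eta\in(0,1)$.

Conversely, let $q=\tO(n^{1+\epsilon})$, and apply Lemma~\ref{lem:pad} with
$j=h$ and a constant $\delta$. Here $n-k+1=(1-o(1))n$ and $D=\tO(n^\epsilon)$.
Since $\epsilon(h-1)<1$, condition~(\ref{eq:small}) holds for all large $n$.
Letting $\delta\to0$ in~(\ref{eq:ratio}) completes the proof.
\end{proof}

The next corollary concerns the budget $\tO(nk)$. Its first claim matches the
query lower bound of Costa and Farokhnejad~\cite{CF25}.

\begin{corollary}
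For all $k<n$, {\sc metric $k$-median} has a deterministic $\tO(nk)$-query
algorithm with ratio $O(\log n/(\log k+\log\log n))$. If
$(\log n)^{\omega(1)}\le k\le n^{o(1)}$, then its ratio is at most
$(2+o(1))\log n/\log k$, and every deterministic $\tO(nk)$-query algorithm has
a ratio of at least $(2-o(1))\log n/\log k$.
\end{corollary}
\begin{proof}
For the upper bounds, use Theorem~\ref{thm:upper} with $\eta=1/\log n$ and
$h=\max\{2,\lceil\log n/\log(k\log n)\rceil\}$. For the lower bound, use
Lemma~\ref{lem:pad} with $\delta=1/\log^2n$. For $j\le\log n$, we have
$D+1\le k^{1+o(1)}$. So~(\ref{eq:small}) holds for some
$j=(1-o(1))\log n/\log k$, and the right-hand side of~(\ref{eq:ratio}) is
$(2-o(1))j$.
\end{proof}

Additional centers can be traded for queries at an exact rate.

\begin{corollary}
Let $\epsilon\in(0,1)$ and $\beta\in[0,1)$ be constants, and let
$k=\tO(n^{\min\{\epsilon,\beta\}})$. Consider deterministic algorithms that
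make $\tO(n^{1+\epsilon})$ queries and output $\tO(n^\beta)$ centers. The
infimum of their ratios to the optimal $k$-median cost is
$2\lceil(1-\beta)/\epsilon\rceil$.
\end{corollary}
\begin{proof}
Let $j=\lceil(1-\beta)/\epsilon\rceil$. Lemma~\ref{lem:centers}(a) with
$t=\lceil n^\epsilon\rceil$ gives the upper bound. If $j\ge2$, then
$\beta+\epsilon(j-1)<1$, so Lemma~\ref{lem:adv} applies with $s=\tO(n^\beta)$
and any small constant $\delta$. This gives the lower bound, because the
optimal $k$-median cost is at most $\sum_vd(v,p)$. If $j=1$, answer every
query by $1$. Some point $p$ outside the output appears in $o(n)$ queries. Set
its unqueried distances to $1/2$ and all other nonzero distances to $1$. This
is a metric on which the ratio is at least $2-o(1)$.
\end{proof}

Finally, Theorem~\ref{thm:cover} gives guarantees for every individual point.
They are deterministic, sublinear-query versions of density
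nets~\cite{CDG06} and of distance estimation by beacons~\cite{KSW09}.

\begin{corollary}
Let $2\le k<n$, let $h$ and $\eta$ be as in Theorem~\ref{thm:upper}, and let
all nonzero distances lie in $[1,\Phi]$. Let $\rho(v)$ be the least radius of a
closed ball around $v$ with more than $n/k$ points. For some
$M=(k+n^{1/h})(\eta^{-1}\log(n\Phi))^{O(1)}$, one can find with $O(nM)$ queries
a set $S$ with $|S|\le M$ and estimates $\tilde d\ge d$ such that, for every
$v$,
\begin{itemize}
\item $d(v,S)\le(2h-1)(1+\eta)\rho(v)$, and
\item $\tilde d(u,v)\le(4h-1)(1+\eta)d(u,v)$ for all but at most $n/k$ points
$u$.
\end{itemize}
\end{corollary}
\begin{proof}
For each $r=(1+\eta)^i$ in $[1,(1+\eta)\Phi]$, apply Theorem~\ref{thm:cover}
to the graph $G_r$ from the proof of Lemma~\ref{lem:centers}, with $K=k$,
$j=h-1$ and $t=\lceil n^{1/h}\rceil$. Let $S$ be the union of the sets $S_r$.
Given $v$, take $r\in[\rho(v),(1+\eta)\rho(v)]$. The ball of radius $\rho(v)$
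around $v$ is a clique of $G_r$ with more than $n/k$ points, so one of its
points lies outside $U_r$. Hence $d(v,S)\le\rho(v)+2(h-1)r$.

Now query all distances between $[n]$ and $S$, and put
$\tilde d(u,v)=\min_{s\in S}(d(u,s)+d(s,v))$. Then
$d(u,v)\le\tilde d(u,v)\le d(u,v)+2d(v,S)$. At most $n/k$ points $u$ have
$d(u,v)<\rho(v)$, and the second claim holds for all others.
\end{proof}

\end{document}
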